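\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[a4paper, vmargin={2cm,3cm}, includehead]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{khin}{Khintchine's theorem (\cite{Kh34})}
\newtheorem*{sinai}{Sinai's theorem (\cite{Si64, OW75})}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Under recurrence in a two-state Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boshernitzan, Frantzikinakis, and Wierdl proved that some mixing system has sets $A$ and $B$ with $\mu(A\cap T^{-n}A)<\mu(A)^2$ and $\mu(B\cap T^{-n}B)>\mu(B)^2$ for all $n\in\N$. We observe that two cylinder sets in a two-state Markov shift have these properties. One identity gives both inequalities and the mixing of the system. Iterating it shows that the same two sets work for multiple recurrence of all orders at once. We also give a short direct proof that some mixing systems have no set like $A$, and we realize every pattern of signs of the correlations in every ergodic system of positive entropy.
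\end{abstract}

\maketitle

\section{Introduction}
Our starting point is the following quantitative form of Poincar\'e recurrence.
\begin{khin}
If $A$ is a measurable set in a probability preserving system $(X,\X,\mu,T)$ and $\varepsilon>0$, then infinitely many $n\in\N$ satisfy
$$
\mu(A\cap T^{-n}A)\geq \mu(A)^2-\varepsilon.
$$
\end{khin}
Boshernitzan, Frantzikinakis, and Wierdl \cite{BFW} studied the role of $\varepsilon$ through two questions, the second of which goes back to Bergelson \cite{Be96}.
\begin{question}
Can a set in a mixing system satisfy $\mu(A\cap T^{-n}A)<\mu(A)^2$ for all $n\in\N$?
\end{question}
\begin{question}
Must every mixing system contain a non-trivial set with $\mu(A\cap T^{-n}A)\leq\mu(A)^2$ for all $n\in\N$?
\end{question}
They showed that the answers are yes and no respectively, and they gave two proofs of the first answer. One builds a function with suitable correlations, converts it to a set in a new system by a correspondence principle, and takes a product of two systems to get both directions of the inequality. The other works in a Bernoulli shift on three symbols. It splits an infinite union of cylinders into three parts, sums the resulting series, and tunes the weights. Multiple recurrence needs a third argument, in which the set depends on a bound for the order.

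We replace these arguments by one example. Consider a sequence of signs that at each step is more likely to stay than to flip, and let $A$ be the event of a flip from $-1$ to $1$. Right after $A$ occurs the sequence is at $1$, so at every later time it is less likely than usual to be at $-1$. But it has to be at $-1$ for $A$ to occur again. The proof in Section~\ref{SS:markov} is this remark written as a formula.

The example has two close predecessors. The over-recurrent set of \cite[Section~7]{BFW} is a one-coordinate event of a two-state chain, presented there through a Bernoulli coding, and we borrow that coding in Section~\ref{S:entropy}. Also, a set as in Question~1 can be extracted from the theory of stationary determinantal processes, which have non-positive covariances and are isomorphic to Bernoulli shifts (Lyons and Steif \cite{LS03}). In fact, the visits to our set $A$ form the determinantal renewal process of \cite{So00} and \cite[Section~1]{LS03} with every gap lengthened by one. The simplification comes from taking a cylinder of length two in the chain itself, where no series, determinants, or tuning are needed.

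The negative answer to Question~2 is derived in \cite{BFW} from spectral theory and from the known existence of mixing systems with singular spectrum. Adams \cite{Ad17} obtained it independently by a tower construction. He also proved that every invertible mixing system on a Lebesgue space has a strictly over-recurrent set; see \cite{ABS18} for extensions. For Question~2 we give an explicit example, whose verification uses only the orthogonality of Hermite polynomials and the Cauchy--Schwarz inequality.

\section{Main results}
A \emph{system} $(X,\X,\mu,T)$ is a probability space with a measure preserving map. We write $\N=\{1,2,\ldots\}$ and $Tf=f\circ T$, and $\ip{\cdot,\cdot}$ is the inner product of the real space $L^2(\mu)$. The terminology is that of \cite{BFW}.
\begin{definition}
A set $A$ with $0<\mu(A)<1$ is called \emph{under-recurrent} if $\mu(A\cap T^{-n}A)\leq\mu(A)^2$ for all $n\in\N$, and \emph{over-recurrent} if the reverse inequality holds for all $n\in\N$. We add the word \emph{strictly} if equality never occurs.
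\end{definition}

\subsection{Under and over recurrent sets}
The main result is \cite[Theorem~2.1]{BFW}, in an explicit form.
\begin{theorem}\label{T:main}
Some mixing system has both a strictly under-recurrent set $A$ and a strictly over-recurrent set $B$. More precisely, for each $\lambda\in(0,1)$ there are cylinder sets $A,B$ in a mixing two-state Markov shift such that $\mu(A)=(1-\lambda)/4$, $\mu(B)=1/2$, and for all $n\in\N$,
$$
\mu(A\cap T^{-n}A)=(1-\lambda^{n-1})\,\mu(A)^2,\qquad
\mu(B\cap T^{-n}B)=(1+\lambda^{n})\,\mu(B)^2 .
$$
\end{theorem}

Next comes \cite[Theorem~2.2]{BFW}, in its stronger form for functions.
\begin{theorem}\label{T:none}
There is a mixing system in which every non-constant $f\in L^2(\mu)$ satisfies $\int f\cdot T^nf\,d\mu>(\int f\,d\mu)^2$ for infinitely many $n\in\N$. In particular, none of its sets is under-recurrent.
\end{theorem}

A system is \emph{multiple mixing} if, for all $\ell\in\N$ and $f_0,\ldots,f_\ell\in L^\infty(\mu)$, the integral $\int\prod_{i=0}^\ell T^{n_i}f_i\,d\mu$ tends to $\prod_{i=0}^\ell\int f_i\,d\mu$ as all the gaps in $0=n_0<n_1<\cdots<n_\ell$ tend to infinity.
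\begin{theorem}\label{T:multi}
The Markov shift of Theorem~\ref{T:main} is multiple mixing. For all $\ell\in\N$ and $0=n_0<n_1<\cdots<n_\ell$, its sets $A$ and $B$ satisfy
\begin{equation}\label{E:multi}
\mu\Big(\bigcap_{i=0}^\ell T^{-n_i}A\Big)<\mu(A)^{\ell+1},\qquad
\mu\Big(\bigcap_{i=0}^\ell T^{-n_i}B\Big)>\mu(B)^{\ell+1}.
\end{equation}
\end{theorem}
\begin{remark}
This strengthens \cite[Theorem~2.3]{BFW}, where a bound on $\ell$ is fixed before the set is chosen.
\end{remark}

In a remark following their Theorem~2.1, the authors of \cite{BFW} note that their first method can prescribe the sign of each correlation. This too can be done with an explicit set.
\begin{theorem}\label{T:signs}
Given a partition $\N=S_+\cup S_-$, there are Bernoulli shifts of arbitrarily small entropy containing a set $C$ with
\begin{equation}\label{E:signs}
\mu(C\cap T^{-n}C)>\mu(C)^2\ \ (n\in S_+),\qquad
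\mu(C\cap T^{-n}C)<\mu(C)^2\ \ (n\in S_-).
\end{equation}
\end{theorem}

Sinai's factor theorem then gives the following extension of \cite[Theorem~7.1]{BFW}, which treats the case $\ell=1$ of \eqref{E:multi}.
\begin{theorem}\label{T:entropy}
An ergodic system of positive entropy always contains sets $A,B$ that satisfy \eqref{E:multi} for all $\ell\in\N$ and $0=n_0<\cdots<n_\ell$. For every partition $\N=S_+\cup S_-$ it also contains a set $C$ that satisfies \eqref{E:signs}.
\end{theorem}

\subsection{Combinatorial consequences}
Let $d$ denote natural density. The next statement contains \cite[Theorems~2.8 and~2.9]{BFW}.
\begin{corollary}\label{C:comb}
\leavevmode
\begin{enumerate}[(i)]
\item There is $E\subset\N$ with $d\big(\bigcap_{i=0}^\ell(E-n_i)\big)<d(E)^{\ell+1}$ for all $\ell\in\N$ and $0=n_0<\cdots<n_\ell$. Another set satisfies all the opposite strict inequalities.
\item Given a partition $\N=S_+\cup S_-$, there is $E\subset\N$ for which $d(E\cap(E-n))-d(E)^2$ is positive on $S_+$ and negative on $S_-$.
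\end{enumerate}
In each case all these densities exist, and $d\big(\bigcap_{i=0}^\ell(E-n_i)\big)\to d(E)^{\ell+1}$ as all the gaps $n_i-n_{i-1}$ tend to infinity.
\end{corollary}

No result of \cite{BFW} is used below. We do not revisit the results of that paper on prescribing the values of correlations, or on which systems have under-recurrent functions.

\section{Under and over recurrent sets}
\subsection{Proof of Theorem~\ref{T:main}}\label{SS:markov}
Let $T$ be the shift on $\{-1,1\}^\Z$, and let $\mu$ be the stationary Markov measure with marginal $(\frac12,\frac12)$ and transition matrix $P(a,b)=\frac12(1+\lambda ab)$. By induction,
$$
P^n(a,b)=\tfrac12(1+\lambda^nab)\qquad(n\geq0).
$$
For a word $u=u_0\ldots u_k$, put $[u]:=\{x\colon x_0\ldots x_k=u\}$. If $v$ is another word and $n\geq k$, the Markov property gives
\begin{equation}\label{E:key}
\mu([u]\cap T^{-n}[v])=\mu([u])\,P^{n-k}(u_k,v_0)\,\frac{\mu([v])}{1/2}
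=(1+\lambda^{n-k}u_kv_0)\,\mu([u])\,\mu([v]).
\end{equation}
The right side tends to $\mu([u])\mu([v])$ as $n\to\infty$. Since the indicators of the cylinders $[u]$ and their translates span a dense subspace of $L^2(\mu)$, the system is mixing. Now let
$$
A:=\{x\colon x_0=-1,\ x_1=1\},\qquad B:=\{x\colon x_0=1\},
$$
and apply \eqref{E:key} with $u=v$. For $A$ we have $k=1$ and $u_kv_0=-1$, and for $B$ we have $k=0$ and $u_kv_0=1$. This gives the two formulas.\qed

\subsection{Proof of Theorem~\ref{T:none}}
We use the Gaussian system of a Riesz product. A system of this type, attributed to Host, appears in \cite[Section~8]{BFW} for a different purpose. The orthogonal sequence $(u_j)$ below is adapted from the proofs by Peyri\`ere \cite{Pe75} and by Brown and Moran \cite{BM74} that certain Riesz products are mutually singular.

\medskip
\noindent{\bf The system.}
Put $a_j:=1/\log(j+8)<1/2$ for $j\geq0$. Each $n\in\Z$ is uniquely a finite sum $\sum_{j\geq0}\epsilon_j3^j$ with $\epsilon_j\in\{-1,0,1\}$, and $|n|<3^J/2$ exactly when $\epsilon_j=0$ for all $j\geq J$. Define
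$$
r(n):=\prod_{j\colon\epsilon_j\neq0}a_j .
$$
Then $r(0)=1$ and $r(n)=r(-n)\to0$ as $n\to\infty$. The sequence $r$ is positive definite, because for every $J$,
$$
\sum_{|n|<3^J/2}r(n)e^{int}=\prod_{j<J}\big(1+2a_j\cos(3^jt)\big)\geq0 .
$$
So there is a centered Gaussian measure $\mu$ on $\R^\Z$ with $\ip{x_m,x_n}=r(m-n)$, and the shift $T$ preserves it. Reading off digits, we get for distinct $i,j\geq J$ and $|m|<3^J/2$ that
\begin{equation}\label{E:digits}
r(3^j+m)=a_j\,r(m),\qquad r(3^j-3^i+m)=a_ia_j\,r(m).
\end{equation}

Let $L$ be the set of finite linear combinations of the coordinates $x_k$ that have norm $1$. Let $h_0=1,h_1,h_2,\ldots$ be the normalized Hermite polynomials. They form an orthonormal basis of $L^2$ of the standard Gaussian measure on $\R$, and jointly Gaussian standard variables $\eta,\zeta$ satisfy (see \cite[Section~1.1]{Nu06})
\begin{equation}\label{E:hermite}
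\ip{h_d(\eta),h_e(\zeta)}=
\begin{cases}\ip{\eta,\zeta}^d&\text{if } d=e,\\ 0&\text{if } d\neq e.\end{cases}
\end{equation}
The functions $h_d(\eta)$, with $d\geq1$ and $\eta\in L$, span a dense subspace of the functions of mean zero. Indeed, if $f$ has mean zero and is orthogonal to all of them, then $\int fe^{it\eta}\,d\mu=0$ for all $t\in\R$ and $\eta\in L$. Thus all finite dimensional marginals of $f\,d\mu$ vanish, and $f=0$. For $\eta,\zeta\in L$ we have $\ip{T^n\eta,\zeta}\to0$, so \eqref{E:hermite} shows that the system is mixing.

\medskip
\noindent{\bf The correlations.}
Suppose that $f\in L^2(\mu)$ has mean zero and that $\ip{T^nf,f}\leq0$ for all $n\geq n_0$. We must prove that $f=0$. It is enough to show that $\ip{f,g}=0$ for every $g=h_d(\eta)$ with $d\geq1$ and $\eta=\sum_{|k|\leq K}c_kx_k\in L$.

Fix $J$ with $3^J>\max\{4K,n_0\}$. Since $\ip{T^n\eta,\eta}=\sum_{k,l}c_kc_l\,r(n+k-l)$ and $\norm{\eta}=1$, equations \eqref{E:digits} and \eqref{E:hermite} give, for distinct $i,j\geq J$,
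$$
\ip{T^{3^j}g,g}=a_j^d,\qquad \ip{T^{3^j}g,T^{3^i}g}=a_i^da_j^d .
$$
Hence the functions $u_j:=T^{3^j}g-a_j^dg$, $j\geq J$, are pairwise orthogonal and have norm at most $1$. The functions $v_j:=T^{-3^j}f$, $j\geq J$, have pairwise non-positive inner products, because $|3^j-3^i|\geq n_0$. Sum the identity
$$
a_j^d\,\ip{f,g}=\ip{v_j,g}-\ip{f,u_j}
$$
over $J\leq j<J+N$. The Cauchy--Schwarz inequality yields
$$
\frac{N\,|\ip{f,g}|}{(\log(J+N+8))^d}\leq\Big\Vert\sum_jv_j\Big\Vert+\norm{f}\,\Big\Vert\sum_ju_j\Big\Vert\leq2\sqrt N\,\norm{f}.
$$
Letting $N\to\infty$ we get $\ip{f,g}=0$.\qed

\section{Multiple recurrence}
\begin{proof}[Proof of Theorem~\ref{T:multi}]
Let $w_0,\ldots,w_\ell$ be words of length $k+1$, and let $\alpha_i$ and $\omega_i$ be the first and last letters of $w_i$. Suppose that all the gaps $m_i:=n_i-n_{i-1}$ are at least $k$. Using the Markov property once at each gap, as in \eqref{E:key}, we get
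$$
\mu\Big(\bigcap_{i=0}^\ell T^{-n_i}[w_i]\Big)=\prod_{i=0}^\ell\mu([w_i])\cdot\prod_{i=1}^\ell\big(1+\lambda^{m_i-k}\omega_{i-1}\alpha_i\big).
$$
The last product tends to $1$ as the gaps tend to infinity. Multiple mixing follows on approximating each $f_i$ in $L^{\ell+1}(\mu)$ by a function of finitely many coordinates. If every $[w_i]$ is $A$, the last product is $\prod_i(1-\lambda^{m_i-1})<1$. If every $[w_i]$ is $B$, it is $\prod_i(1+\lambda^{m_i})>1$.
\end{proof}

\section{Correlations with prescribed signs}
\begin{proof}[Proof of Theorem~\ref{T:signs}]
Let $0<\delta\leq1/4$. Consider the one-sided Bernoulli shift on the alphabet $\{0,1,2,\ldots\}$, with weights $p_k:=\delta^k$ for $k\geq1$ and $p_0:=1-\delta/(1-\delta)$. Its entropy is $-p_0\log p_0+\delta(1-\delta)^{-2}\log(1/\delta)$, which tends to $0$ with $\delta$. Let
$$
C:=\{x\colon x_0\notin S_+,\text{ and } x_k\neq k\text{ for all } k\geq1\}.
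$$
Put $s:=\sum_{k\in S_+}p_k$ and $q_k:=p_k/(1-p_k)$. Then $\mu(C)=(1-s)\prod_{k\geq1}(1-p_k)$ lies in $(0,1)$. The sequence $(q_k)_{k\geq1}$ is decreasing, and its sum is at most $4/9$.

The coordinates before place $n$ are restricted by $C$ but not by $T^{-n}C$. On $C\cap T^{-n}C$, the coordinate $x_n$ must avoid $S_+\cup\{n\}$, and for $k\geq1$ the coordinate $x_{n+k}$ must avoid $\{k,n+k\}$. Since $1-p_k-p_{n+k}=(1-p_k)(1-p_{n+k})(1-q_kq_{n+k})$, independence gives
$$
\frac{\mu(C\cap T^{-n}C)}{\mu(C)^2}=\frac{\mu\big(\{x\colon x_n\notin S_+\cup\{n\}\}\big)}{(1-s)(1-p_n)}\cdot\prod_{k\geq1}(1-q_kq_{n+k}).
$$
The infinite product is less than $1$, and it is at least $1-q_n\sum_kq_k\geq1-q_n/2$. If $n\in S_-$, the fraction on the right has numerator $1-s-p_n$, so it is at most $1$, and the right side is less than $1$. If $n\in S_+$, the fraction equals $1/(1-p_n)=1+q_n$, and the right side is at least $(1+q_n)(1-q_n/2)>1$.
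\end{proof}

\section{Sets of integers}
\begin{proof}[Proof of Corollary~\ref{C:comb}]
We pass to return times, as in \cite[Section~6]{BFW}. Let $D$ be one of the sets $A$, $B$, $C$ of Theorems~\ref{T:multi} and~\ref{T:signs}. The ambient system is multiple mixing, hence ergodic. Choose a point $x$ for which the pointwise ergodic theorem holds for each of the countably many sets $\bigcap_{i=0}^\ell T^{-n_i}D$, $\ell\geq0$. Then $E:=\{m\in\N\colon T^mx\in D\}$ satisfies
$$
d\Big(\bigcap_{i=0}^\ell(E-n_i)\Big)=\mu\Big(\bigcap_{i=0}^\ell T^{-n_i}D\Big).
$$
The claims now follow from \eqref{E:multi}, \eqref{E:signs}, and multiple mixing.
\end{proof}

\section{Systems of positive entropy}\label{S:entropy}
As in \cite{BFW}, we rely on the following classical result. It is not needed anywhere else in this article.
\begin{sinai}
Let $T$ be an ergodic measure preserving map of a Lebesgue space, not necessarily invertible. Let $p$ be a probability vector on a finite or countable alphabet, with Shannon entropy smaller than the entropy of $T$. Then there is a measurable function $z$ such that $z,Tz,T^2z,\ldots$ are independent with distribution $p$.
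\end{sinai}

\begin{proof}[Proof of Theorem~\ref{T:entropy}]
Passing to the factor generated by a finite partition of positive entropy, we may assume that the space is a Lebesgue space. By Sinai's theorem, the Bernoulli shift of Theorem~\ref{T:signs} is a factor when $\delta$ is small, and we pull back $C$.

For $A$ and $B$, take $\lambda$ so close to $1$ that Sinai's theorem provides independent variables $z_n=T^nz$ with values $-1,0,1$ and probabilities $\frac{1-\lambda}2,\lambda,\frac{1-\lambda}2$. Following \cite[Section~7]{BFW}, let $y_n=T^ny_0$ be the first non-zero term of $z_n,z_{n+1},\ldots$. Each $y_n$ is uniform on $\{-1,1\}$. It equals $z_n$ if $z_n\neq0$ and equals $y_{n+1}$ otherwise, and $z_n$ is independent of $(y_m)_{m>n}$. So, given $(y_m)_{m>n}$, the probability that $y_n=a$ is $\frac12(1+\lambda ay_{n+1})=P(a,y_{n+1})$. It follows that $y_0\ldots y_k=u$ with probability $\frac12\prod_{i=1}^kP(u_{i-1},u_i)$. Thus $(y_n)_{n\geq0}$ is the Markov chain of Section~\ref{SS:markov}. By Theorem~\ref{T:multi}, the sets $\{y_0=-1,\ y_1=1\}$ and $\{y_0=1\}$ satisfy \eqref{E:multi}.
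\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad17} T.~Adams. Over recurrence for mixing transformations. arXiv:1701.04345.

\bibitem{ABS18} T.~Adams, V.~Bergelson, W.~Sun. Under- and over-independence in measure preserving systems. arXiv:1807.02966.

\bibitem{Be96} V.~Bergelson. Ergodic Ramsey theory, an update. In \emph{Ergodic theory of $\Z^d$-actions}, London Math. Soc. Lecture Note Ser. {\bf 228} (1996), 1--61.

\bibitem{BFW} M.~Boshernitzan, N.~Frantzikinakis, M.~Wierdl. Under-recurrence in the Khintchine recurrence theorem. \emph{Israel J. Math.} {\bf 222} (2017), 815--840. arXiv:1603.07720.

\bibitem{BM74} G.~Brown, W.~Moran. On orthogonality of Riesz products. \emph{Math. Proc. Cambridge Philos. Soc.} {\bf 76} (1974), 173--181.

\bibitem{Kh34} A.~Khintchine. Eine Versch\"arfung des Poincar\'eschen ``Wiederkehrsatzes''. \emph{Compositio Math.} {\bf 1} (1934), 177--179.

\bibitem{LS03} R.~Lyons, J.~Steif. Stationary determinantal processes: phase multiplicity, Bernoullicity, entropy, and domination. \emph{Duke Math. J.} {\bf 120} (2003), 515--575.

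\bibitem{Nu06} D.~Nualart. \emph{The Malliavin calculus and related topics.} Second edition, Springer, 2006.

\bibitem{OW75} D.~Ornstein, B.~Weiss. Unilateral codings of Bernoulli systems. \emph{Israel J. Math.} {\bf 21} (1975), 159--166.

\bibitem{Pe75} J.~Peyri\`ere. \'Etude de quelques propri\'et\'es des produits de Riesz. \emph{Ann. Inst. Fourier} {\bf 25} (1975), no.~2, 127--169.

\bibitem{Si64} Ya.~Sinai. On a weak isomorphism of transformations with invariant measure. \emph{Mat. Sb.} {\bf 63} (1964), 23--42.

\bibitem{So00} A.~Soshnikov. Determinantal random point fields. \emph{Russian Math. Surveys} {\bf 55} (2000), 923--975.

\end{thebibliography}

\end{document}
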